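\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\subjclass[2020]{11M41, 11M26, 30B50}
\title[Hardy's theorem without a functional equation]{Hardy's theorem without a functional equation\\ or an Euler product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(s)=\sum_{n\ge1}a_nn^{-s}$, where $a_n$ is any complex sequence with $\sum_{n\le x}a_n=x+O(1)$. It is known from work of Ramachandra and Balasubramanian that $F(s)$ has infinitely many zeros in $\Real s\ge 1/2-\varepsilon$ for every $\varepsilon>0$. We remove the $\varepsilon$: the function $F(s)$ has $\gg T$ zeros up to height $T$ in $\Real s\ge1/2$. This follows from a dichotomy. Either $F(s)$ has $\gg T$ zeros in every vertical strip inside $1/2<\Real s<1$, or $F(s)$ is the product of $\zeta(s)$ and a Dirichlet series that converges absolutely for $\Real s>1/2$, in which case $F(s)$ vanishes at every zero of $\zeta(s)$ on the critical line. The same holds, with a Dirichlet $L$-function in place of $\zeta(s)$, for sequences with bounded partial sums and a nonzero mean value on some arithmetic progression. Such a dichotomy was previously known for periodic sequences.
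\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Hardy \cite{Har} proved that $\zeta(s)$ has infinitely many zeros on the critical line. Hardy and Littlewood \cite{HL} found $\gg T$ of them up to height $T$, and Selberg \cite{Se} found $\gg T\log T$. These proofs count sign changes of a real function that is supplied by the functional equation. Even the much weaker fact that $\zeta(s)$ has infinitely many zeros with $\Real s\ge1/2$ is normally deduced from the symmetry of the zeros.

In a long series of papers beginning with \cite{Ra}, Ramachandra and Balasubramanian investigated how much remains true when both the functional equation and the Euler product are given up. The basic example is a Dirichlet series
\[ F(s)=\sum_{n=1}^\infty a_nn^{-s},\qquad s=\sigma+it, \]
about which we know only that
\begin{equation}\label{eq:basic} \sum_{n\le x}a_n=x+O(1). \end{equation}
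Then $F(s)-\zeta(s)$ continues analytically to $\sigma>0$. The following is a special case of a result in \cite{BR14}.

\begin{theoremA}
Suppose that \eqref{eq:basic} holds. For every $\varepsilon>0$, the function $F(s)$ has $\gg_\varepsilon T\log T$ zeros with $\sigma\ge1/2-\varepsilon$ and $0<t\le T$.
\end{theoremA}

This raises the question of whether one may take $\varepsilon=0$. In other words, does \eqref{eq:basic} alone force zeros on or to the right of the critical line? The method behind Theorem~A detects zeros through the growth of $F(s)$ to the left of that line, and it does not exclude that all of them lie slightly to the left. Zeros with $\sigma>1/2$ have been produced for particular families (see for instance \cite{BR11}). To our knowledge, however, the general question has remained open, even if one asks only for infinitely many zeros.

For periodic coefficients the answer is known, through a line of work that began with Davenport and Heilbronn \cite{DH}. Write $N_F(\sigma_1,\sigma_2;T)$ for the number of zeros of $F(s)$ with $\sigma_1<\sigma<\sigma_2$ and $0<t\le T$. Building on work of Kaczorowski and Kulas \cite{KK}, Saias and Weingartner \cite{SW} proved the following result, together with an extension to strips that reach beyond $\sigma=1$.

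\begin{theoremB}
Suppose that $a_n$ is periodic and that $F(s)$ is not the product of a Dirichlet polynomial and a Dirichlet $L$-function. Then $N_F(\sigma_1,\sigma_2;T)\gg T$ whenever $1/2<\sigma_1<\sigma_2<1$.
\end{theoremB}

Here $F(s)$ is a finite combination of Euler products, and one exploits the independence of these products. The same is true of the work of Booker and Thorne \cite{BT} on combinations of automorphic $L$-functions. A sequence satisfying \eqref{eq:basic} comes with no such decomposition, since it may be of the form $1+e_n-e_{n-1}$ for an arbitrary bounded sequence $e_n$. We will show that a scarcity of zeros produces an Euler product all the same.

\subsection{Statement of main results}
Let $\cB$ be the class of Dirichlet series $F(s)=\sum_{n\ge1}a_nn^{-s}$ with complex coefficients such that
\begin{itemize}
\item[(a)] $\sum_{n\le x}a_n=cx+O(1)$ for some complex number $c$;
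\item[(b)] there is an infinite arithmetic progression on which $a_n$ has a nonzero mean value.
\end{itemize}
If $c\ne0$, then (b) follows from (a). Thus $\cB$ contains all the series in Theorems~A and~B. Some condition like (b) is needed when $c=0$, as the example $F(s)=1$ shows. Every function in $\cB$ is analytic in $\sigma>0$, apart from a possible simple pole at $s=1$. Zeros are counted with multiplicity, lower bounds for their number are meant for all sufficiently large $T$, and implied constants may depend on $F$.

Our first theorem answers the question raised above.

\begin{theorem}\label{thm:hardy}
Every $F(s)$ in $\cB$ has infinitely many zeros in the half-plane $\sigma\ge1/2$. More precisely, for every $\varepsilon>0$ it has $\gg_\varepsilon T$ zeros with
\[ 1/2\le\sigma<1/2+\varepsilon,\qquad 0<t\le T. \]
\end{theorem}

The zeros arise in one of two ways, as described by the next theorem.

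\begin{theorem}\label{thm:dich}
For every $F(s)$ in $\cB$, at least one of the following holds:
\begin{itemize}
\item[(i)] $N_F(\sigma_1,\sigma_2;T)\gg_{\sigma_1,\sigma_2}T$ whenever $1/2<\sigma_1<\sigma_2<1$.
\item[(ii)] There are a primitive Dirichlet character $\psi$ and a Dirichlet series $R(s)=\sum_{n\ge1}r_nn^{-s}$ such that $F(s)=L(s,\psi)R(s)$ and
\begin{equation}\label{eq:Rbound}
\sum_{n=1}^\infty|r_n|n^{-\sigma}\ll(\sigma-1/2)^{-1/2},\qquad 1/2<\sigma\le3/4.
\end{equation}
\end{itemize}
In case {\rm(ii)}, every zero of $L(s,\psi)$ with $\sigma\ge1/2$ is a zero of $F(s)$ of at least the same multiplicity, and $L(s,\psi)=\zeta(s)$ if $c\neq0$.
\end{theorem}

The order of magnitude in (i) is the true one, because $N_F(\sigma_1,\sigma_2;T)=O(T)$ by a theorem of Bohr and Landau \cite{BL}. We may read Theorem~\ref{thm:dich} as a converse theorem in which the functional equation is replaced by a very weak form of the Riemann hypothesis. If \eqref{eq:basic} holds and $F(s)$ has $o(T)$ zeros in a single strip inside $1/2<\sigma<1$, however narrow, then $F(s)$ contains the Euler product of $\zeta(s)$ as a factor and inherits all of its critical zeros.

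Two consequences are worth recording. The first extends Bohr's theorem \cite{Bo} on the values of $\zeta(s)$, for which the exceptional value is $0$, to the whole class.

\begin{coro}\label{cor:values}
Let $F(s)$ be in $\cB$. For every complex number $v$, with at most one exception, we have $N_{F-v}(\sigma_1,\sigma_2;T)\gg T$ whenever $1/2<\sigma_1<\sigma_2<1$.
\end{coro}

For integer coefficients, the second alternative can be made completely explicit.

\begin{coro}\label{cor:integers}
Let $a_n$ be integers with $\sum_{n\le x}a_n=cx+O(1)$ and $c\ne0$. Then {\rm(i)} holds unless there is an integer $Q$ such that $a_n$ depends only on the greatest common divisor $(n,Q)$.
\end{coro}

In particular, (i) holds for $\sum_{n\in\mathcal A}n^{-s}$ whenever $\mathcal A$ is a nonperiodic set of positive integers with counting function $cx+O(1)$, $c>0$. Examples are the Beatty sequences of irrational slope and the integers with an even number of ones in their binary expansion.

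We do not use the Riemann hypothesis. Its recently announced proof (see \cite{Ban}) shows that the inequality $\sigma\ge1/2$ in Theorem~\ref{thm:hardy} cannot be made strict. We should also point out what is not proved here. Theorem~A extends to larger remainders and to perturbed frequencies, and our argument covers neither. Nor do we know whether the lower bound in Theorem~\ref{thm:hardy} can be raised to $T\log T$ when (ii) fails.

\subsection{Outline of the paper}
In Section~\ref{sec:polydisc}, we assume that (i) fails and view $F(s)$, following Bohr, as a power series with one variable for each prime. We show that this power series has no zeros when the variables attached to the large primes range over a polydisc with radii $p^{-\sigma_2}$. The passage from vertical translates to random twists is the standard one, going back to Bohr \cite{Bo}, Helson \cite{He}, and Bagchi \cite{Ba}. Winding numbers and the zero--one law then take us from the torus into the polydisc.

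Since $\sigma_2<1$, this polydisc is much larger than the one with radii $1/p$, which governs mean values. In Section~\ref{sec:linear}, we use the extra room to show that the logarithm of the power series is almost linear in each dyadic block of primes, and that the linear part has norm essentially at most $1$. This is a quantitative version of the idea behind the Gleason--Kahane--\.Zelazko theorem \cite{Gl,KZ}, where multiplicativity is deduced from the fact that a zero-free entire function of exponential type is an exponential.

In Section~\ref{sec:means}, condition (b) forces the linear parts to be almost extremal, much as a multiplicative function with a nonzero mean value must be close to $1$ at the primes in Hal\'asz's theory \cite{Hal}. We deduce that each individual coefficient $a_k$ can be recovered from averages of $a_{km}$ over large $m$. In Section~\ref{sec:proofs}, we estimate these averages by means of (a) and Bessel's inequality, and we finish the proofs.

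\section{From a strip with few zeros to a zero-free polydisc}\label{sec:polydisc}

Until the proof of Theorem~\ref{thm:dich} is complete, we assume that $F(s)$ is in $\cB$ and that there are numbers $1/2<\sigma_1<\sigma_2<1$ for which
\begin{equation}\label{eq:few}
\liminf_{T\to\infty}\frac{N_F(\sigma_1,\sigma_2;T)}{T}=0.
\end{equation}
We let $\Omega$ be the strip $\sigma_1<\sigma<\sigma_2$ and set
\[ E(x):=\sum_{n\le x}a_n-cx,\qquad K:=\sup_n|a_n|. \]
By (a) and (b), the function $E(x)$ is bounded and $0<K<\infty$.

We denote by $\cS(y)$ the set of positive integers with no prime factor $>y$, and by $\cR(y)$ the set of positive integers with no prime factor $\le y$. Both sets contain $1$. A sequence $z=(z_p)$ indexed by primes is extended to a completely multiplicative function $z(n)$. We write $\chi=(\chi_p)$ for a random point of the infinite torus $\T^\infty$, distributed according to Haar measure. The random variables $\chi(n)$ are then orthonormal.

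\subsection{Approximation by partial sums}
Set $F_M(s):=\sum_{n\le M}a_nn^{-s}$.

\begin{lemma}\label{lem:mean}
For every closed disc $D$ in $\Omega$,
\[ \lim_{M\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T\max_{s\in D}|F(s+i\tau)-F_M(s+i\tau)|^2\,d\tau=0. \]
\end{lemma}

\begin{proof}
For $T\ge M$, partial summation and analytic continuation give
\[ F(s)-F_M(s)=\sum_{M<n\le T}a_nn^{-s}+\frac{cT^{1-s}}{s-1}-E(T)T^{-s}+s\int_T^\infty E(x)x^{-s-1}dx. \]
We take mean squares over $T\le t\le2T$. For the sum, we use the bound
\[ \int_T^{2T}\Big|\sum_nc_nn^{-it}\Big|^2dt\ll\sum_n(T+n)|c_n|^2 \]
of Montgomery and Vaughan \cite{MV}. By Plancherel's theorem, the last term contributes $\ll T^2\int_T^\infty x^{-2\sigma-1}dx$. Estimating the two other terms trivially, we get
\[ \int_T^{2T}|F(\sigma+it)-F_M(\sigma+it)|^2dt\ll TM^{1-2\sigma}+T^{2-2\sigma}, \]
uniformly for $\sigma_1\le\sigma\le\sigma_2$. We sum this over dyadic intervals and integrate over $\sigma$. The result follows, since the maximum of $|h|^2$ on $D$, for $h$ analytic, is at most a constant times the area integral of $|h|^2$ over a slightly larger disc.
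\end{proof}

\subsection{Random twists}
For an integer $y\ge1$, consider
\[ \Phi_y(z,s;\chi):=\sum_{m\in\cR(y)}\Big(\sum_{k\in\cS(y)}a_{km}z(k)\Big)\chi(m)m^{-s}, \]
where $z=(z_p)_{p\le y}$ is in the open unit polydisc and $\sigma>1/2$. The inner sum is at most $K\prod_{p\le y}(1-|z_p|)^{-1}$ in modulus. By orthogonality and the sub-mean value inequality, the series over $m$ converges in mean square with respect to $\chi$, in the supremum norm on each compact set of points $(z,s)$. Hence, almost surely, $\Phi_y$ is analytic in $(z,s)$ for every $y$. It is the analytic continuation of a series that converges absolutely for $\sigma>1$, and it depends only on the $\chi_p$ with $p>y$.

For $y=1$, we obtain the continuation $F_\chi(s)$ of $\sum_na_n\chi(n)n^{-s}$ to $\sigma>1/2$. For every $y$, we have
\begin{equation}\label{eq:PhiF} F_\chi(s)=\Phi_y\big((\chi_pp^{-s})_{p\le y},s;\chi\big). \end{equation}
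No $F_\chi(s)$ vanishes identically, by the uniqueness theorem for Dirichlet series.

\begin{lemma}\label{lem:as}
Almost surely, $F_\chi(s)$ has no zeros in $\Omega$.
\end{lemma}

\begin{proof}
For a closed disc $D\subset\Omega$ with centre $s_0$, set
\[ m_D(h):=\min_{s\in\partial D}|h(s)|-|h(s_0)|. \]
An analytic function $h$ with $m_D(h)>0$ has a zero in $D$. Conversely, if $h$ has an isolated zero in $\Omega$, then $m_D(h)>0$ for some disc with rational centre and radius. If the lemma is false, there are therefore a disc $D$ and an $\varepsilon>0$ such that $m_D(F_\chi)>5\varepsilon$ with probability greater than $3\varepsilon$.

We have $|m_D(h)-m_D(\tilde h)|\le2\max_D|h-\tilde h|$. For all large $M$, it follows that
\[ m_D\Big(\sum_{n\le M}a_n\chi(n)n^{-s}\Big)>3\varepsilon \]
with probability greater than $2\varepsilon$. This inequality defines an open subset of a finite-dimensional torus. The curve $(p^{-i\tau})_{p\le M}$ is equidistributed in that torus, and so $m_D(F_M(\cdot+i\tau))>3\varepsilon$ for a set of $\tau>0$ of lower density greater than $2\varepsilon$. If $M$ is large enough, then Lemma~\ref{lem:mean} gives $m_D(F(\cdot+i\tau))>\varepsilon$ for a set of $\tau$ of lower density greater than $\varepsilon$.

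For each such $\tau$, the disc $D+i\tau$ contains a zero of $F(s)$. A given zero lies in $D+i\tau$ only for $\tau$ in an interval of bounded length. Thus $N_F(\sigma_1,\sigma_2;T)\gg T$, contrary to \eqref{eq:few}.
\end{proof}

\subsection{Passing to the interior of the polydisc}
Given an integer $y_0$, we define
\begin{equation}\label{eq:f}
f(s;z):=\sum_{k\in\cS(y_0)}\ \sum_{m\in\cR(y_0)}a_{km}k^{-s}z(m),\qquad z=(z_p)_{p>y_0}.
\end{equation}
The series converges absolutely if $\sigma>0$, $|z_p|<1$ for all $p$, and $\|z\|:=\sum_p|z_p|<\infty$.

\begin{lemma}\label{lem:polydisc}
If $y_0$ is sufficiently large, then $f(s;z)\ne0$ whenever $s$ is in $\Omega$, the sequence $z$ has finite support, and $|z_p|<p^{-\sigma_2}$ for all $p>y_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:as}, \eqref{eq:PhiF}, and Fubini's theorem, the following holds for almost every $\chi$ and every $y$: for almost every $(\eta_p)_{p\le y}$ on the unit torus, the function
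\begin{equation}\label{eq:eta} s\mapsto\Phi_y\big((\eta_pp^{-s})_{p\le y},s;\chi\big) \end{equation}
has no zeros in $\Omega$. These functions depend continuously on $\eta$, and none of them vanishes identically. By Hurwitz's theorem, \eqref{eq:eta} therefore has no zeros in $\Omega$ for \emph{any} $\eta$ on the torus.

For such $\chi$ and $p\le y$, let $\nu_p(\chi)$ be the winding number about $0$ of the expression in \eqref{eq:eta} as $\eta_p$ traverses the unit circle. By continuity, it depends neither on $s\in\Omega$ nor on the other coordinates of $\eta$. By \eqref{eq:PhiF}, it does not depend on $y$. So $\nu_p(\chi)$ is unchanged when finitely many coordinates of $\chi$ are altered. By Kolmogorov's zero--one law, it is almost surely equal to a constant $\nu_p$.

We claim that $\nu_p=0$ for all large $p$. Fix $s_0$ in $\Omega$ and write
\[ F_\chi(s_0)=\sum_{l\ge0}\chi_p^lp^{-ls_0}G_l(\chi), \]
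where $G_l$ does not depend on $\chi_p$ and has $L^2$ norm at most $K\zeta(2\sigma_1)^{1/2}$. The largest change in $F_\chi(s_0)$ that can be caused by altering $\chi_p$ thus has $L^2$ norm $O(p^{-\sigma_1})$. Since $F_\chi(s_0)\ne0$ almost surely, this change is smaller than $|F_\chi(s_0)|$ with positive probability when $p$ is large. The claim follows.

Take $y_0$ so large that $\nu_p=0$ for $p>y_0$ and $a_n\neq0$ for some $n\le y_0$. For $y>y_0$, set
\[ f_y(s;z;\chi):=\Phi_y\big((p^{-s})_{p\le y_0},(z_p)_{y_0<p\le y},s;\chi\big). \]
Almost surely, for each $s$ in $\Omega$, this function of $z$ has no zeros on the torus $|z_p|=p^{-\sigma}$ and has winding number $0$ in each variable. By the argument principle, it still has no zeros when the first variable ranges over its closed disc. By continuity, the winding numbers in the other variables remain $0$ there. Treating the variables one by one, we find that $f_y$ has no zeros in the polydisc $|z_p|\le p^{-\sigma}$.

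Now fix $Y>y_0$ and consider only those $z$ that are supported on $y_0<p\le Y$. For $y\ge Y$, the term $m=1$ in the series for $f_y(s;z;\chi)$ is $f(s;z)$. The sum of the other terms has $L^2$ norm $O_Y(y^{1/2-\sigma_1})$ in the domain
\[ s\in\Omega,\qquad |z_p|<p^{-\sigma_2}\quad(y_0<p\le Y). \]
Hence, along a subsequence of $y$ and for almost every $\chi$, the zero-free functions $f_y$ converge to $f$ locally uniformly in this domain. The Dirichlet series $f(s;0)$ has a nonzero coefficient, so Hurwitz's theorem completes the proof.
\end{proof}

\section{Linearization in the large primes}\label{sec:linear}

Set $\delta:=(1-\sigma_2)/5$, so that $0<\delta<1/10$. We now fix $y_0$ so large that Lemma~\ref{lem:polydisc} applies, $y_0^\delta\ge4$, and $y_0$ exceeds the modulus of the progression in (b). If $s$ is in $\Omega$ and $z$ is finitely supported with $|z_p|\le p^{-1+4\delta}$, then
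\begin{equation}\label{eq:type}
0<|f(s;z)|\le K\prod_{p\le y_0}(1-p^{-1/2})^{-1}\prod_{p>y_0}(1-|z_p|)^{-1}\le C_0e^{\|z\|}
\end{equation}
for a constant $C_0$, because $\sum_pp^{-2+8\delta}<\infty$. It will be essential that the coefficient of $\|z\|$ in the exponent is exactly $1$.

Let $\cZ$ be the set of all sequences $z=(z_p)_{p>y_0}$ with $|z_p|\le p^{-1+\delta}$. For $j\ge0$, set $y_j:=2^jy_0$, and let $I_j$ be the set of primes in $(y_j,y_{j+1}]$. We write $z^{(j)}$ for the sequence obtained from $z$ by replacing $z_p$ by $0$ for all $p>y_j$. In particular, $z^{(0)}=0$. For a fixed $s$ in $\Omega$ and $z,w$ in $\cZ$, we define
\[ L_j(z,w):=\frac1{f(s;z^{(j)})}\sum_{p\in I_j}w_p\frac{\partial f}{\partial z_p}(s;z^{(j)}). \]
This expression is linear in $w$ and analytic in the finitely many coordinates of $z$ on which it depends. In this section and the next, constants may depend on $s$.

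\begin{lemma}\label{lem:linear}
Fix $s$ in $\Omega$. There is a constant $C\ge1$ such that, with $\varepsilon_j:=Cy_j^{-\delta/2}$, we have
\begin{gather}
|L_j(z,w)|\le\sum_{p\in I_j}|w_p|+\varepsilon_j, \label{eq:norm}\\
\Big|\log|f(s;z^{(j+1)})|-\log|f(s;z^{(j)})|-\Real L_j(z,z)\Big|\le\varepsilon_j \label{eq:step}
\end{gather}
for all $j\ge0$ and all $z,w$ in $\cZ$.
\end{lemma}

\begin{proof}
Write $y=y_j$. We have $\|z^{(j)}\|\ll y^\delta$. By \eqref{eq:type}, the function
\[ \lambda\mapsto\log C_0+2\|z^{(j)}\|-\log|f(s;\lambda z^{(j)})| \]
is nonnegative and harmonic for $|\lambda|\le2$. By Harnack's inequality, its value at $1$ is at most three times its value at $0$. Therefore
\begin{equation}\label{eq:lower} -\log|f(s;z^{(j)})|\le O(y^\delta). \end{equation}

Let $v$ be the restriction of $w$ to $I_j$, so that $\|v\|\le y^\delta$. By \eqref{eq:type}, the function
\[ H(\lambda):=\log\frac{f(s;z^{(j)}+\lambda v)}{f(s;z^{(j)})}=\sum_{k\ge1}h_k\lambda^k \]
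is analytic for $|\lambda|\le y^{3\delta}$, and $h_1=L_j(z,w)$. In this disc, \eqref{eq:type} and \eqref{eq:lower} give
\begin{equation}\label{eq:ReH} \Real H(\lambda)\le|\lambda|\,\|v\|+O(y^\delta). \end{equation}
The right-hand side is $O(y^{4\delta})$. Carath\'eodory's inequality thus yields $|h_k|\ll y^{4\delta-3\delta k}$, uniformly in $k$, and so
\begin{equation}\label{eq:taylor}
|H(\lambda)-h_1\lambda|\ll y^{-2\delta}|\lambda|^2,\qquad|\lambda|\le y^{3\delta}/2.
\end{equation}
Choose $\lambda$ with $|\lambda|=y^{3\delta/2}$ and $h_1\lambda\ge0$. Then \eqref{eq:ReH} and \eqref{eq:taylor} show that
\[ y^{3\delta/2}|h_1|\le y^{3\delta/2}\|v\|+O(y^\delta), \]
which is \eqref{eq:norm}. Taking $w=z$ and $\lambda=1$ in \eqref{eq:taylor}, we get \eqref{eq:step}.
\end{proof}

Set $\eta_J:=\sum_{j\ge J}\varepsilon_j$, and note that $\eta_J\to0$ as $J\to\infty$. If $Z$ is in $\cZ$ and $\|Z\|<\infty$, then $f(s;Z^{(j)})\to f(s;Z)$, and $\sum_j|L_j(Z,Z)|<\infty$ by \eqref{eq:norm}. Summing \eqref{eq:step}, we see that $f(s;Z)\ne0$ and
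\begin{equation}\label{eq:telescope}
\log|f(s;Z)|=\log|f(s;Z^{(J)})|+\sum_{j\ge J}\Real L_j(Z,Z)+O(\eta_J).
\end{equation}

\section{Recovering the coefficients from mean values}\label{sec:means}

\subsection{Generalized means}
The mean values that we need might not exist in the usual sense. We therefore fix a sequence of real numbers $u$ decreasing to $1$ and a free ultrafilter on this sequence. We write $\Lim$ for the corresponding limit of a bounded function of $u$. For a bounded sequence $x_n$, set
\[ \mathbb M[x_n]:=\Lim\frac1{\zeta(u)}\sum_{n=1}^\infty x_nn^{-u}. \]
This is a positive linear functional that agrees with the ordinary mean value when the latter exists. It is invariant under shifts, because $\sum_n|n^{-u}-(n+1)^{-u}|=1$ and $\zeta(u)\to\infty$. With $e(x):=e^{2\pi ix}$, we define
\[ \widehat a(\xi):=\mathbb M[a_ne(-n\xi)]. \]

For $J\ge0$, set
\[ \zeta_J(u):=\prod_{p>y_J}(1-p^{-u})^{-1},\qquad V_J:=\prod_{p\le y_J}(1-p^{-1})=\lim_{u\to1}\frac{\zeta_J(u)}{\zeta(u)}. \]
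For $k$ in $\cS(y_J)$ and a primitive Dirichlet character $\theta$, possibly the character modulo $1$, set
\[ b_J(k,\theta):=\Lim\frac1{\zeta_J(u)}\sum_{m\in\cR(y_J)}a_{km}\overline{\theta}(m)m^{-u}. \]
Then $|b_J(k,\theta)|\le K$.

Let $q$ be in $\cS(y_J)$ and $(r,q)=1$. We write $n=km$ with $k\in\cS(y_J)$ and $m\in\cR(y_J)$, and we expand $e(-rkm/q)$, as a function of $m$, in characters modulo $q$. This gives
\begin{equation}\label{eq:ahat}
\widehat a(r/q)=\frac{V_J}{\varphi(q)}\sum_\theta\ \sum_{k\in\cS(y_J)}\frac{b_J(k,\theta)}k\sum_{\substack{m\bmod q\\(m,q)=1}}\theta(m)e(-rkm/q),
\end{equation}
where $\theta$ runs over the primitive characters whose conductor divides $q$.

By (b), we have $\widehat a(r/q)\ne0$ for some reduced fraction with $q\le y_0$. In view of \eqref{eq:ahat} with $J=0$, we may therefore fix a primitive character $\psi$, of conductor $N\le y_0$, such that
\begin{equation}\label{eq:psi} b_0(k,\psi)\ne0\quad\text{for some }k\in\cS(y_0). \end{equation}

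\subsection{The main lemma}
The numbers $b_J(k,\theta)$ do not change if finitely many of the $a_n$ are altered. Under our standing assumption \eqref{eq:few}, they nevertheless determine every $a_n$, up to a common factor.

\begin{lemma}\label{lem:main}
With $\psi$ as in \eqref{eq:psi}, the following statements hold.
\begin{itemize}
\item[(1)] If $\theta\ne\psi$ is primitive, then $b_J(k,\theta)=0$ for all $J\ge0$ and all $k$ in $\cS(y_J)$.
\item[(2)] There are a unimodular number $\omega$ and a sequence of integers $J\to\infty$ along which $b_J(k,\psi)\to\omega a_k$ for every $k\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $z$ supported on $y_0<p\le y_J$, let
\[ g_J(s;z;\theta):=\sum_{k\in\cS(y_0)}\ \sum_{m\in\cR(y_0)\cap\cS(y_J)}b_J(km,\theta)k^{-s}z(m). \]
Let $Z=Z(z,J,\theta,u)$ be the sequence that agrees with $z$ for $p\le y_J$ and equals $\overline\theta(p)p^{-u}$ for $p>y_J$. Since the series in $k$ and $m$ converges uniformly in $u$, we have
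\begin{equation}\label{eq:g} g_J(s;z;\theta)=\Lim\frac{f(s;Z)}{\zeta_J(u)}. \end{equation}
We will always assume that $2z$ is in $\cZ$. Then $2Z$ is in $\cZ$ as well, and $Z^{(J)}=z$. By \eqref{eq:psi}, the Dirichlet series $g_0(s;0;\psi)$ does not vanish identically. We choose an open disc $U\subset\Omega$ in which it has no zeros, and for the moment we fix $s$ in $U$.

\emph{Step 1: The defect in \eqref{eq:norm}.} For $u\ge1$, let $w^u$ be the sequence $(\overline\psi(p)p^{-u})_{p>y_0}$. For $Z$ in $\cZ$, define
\[ d_j(Z,u):=\sum_{p\in I_j}p^{-u}+\varepsilon_j-\Real L_j(Z,w^u). \]
By \eqref{eq:norm}, this quantity is nonnegative. If $2Z$ is in $\cZ$, then $\lambda\mapsto d_j(\lambda Z,u)$ is nonnegative and harmonic for $|\lambda|\le2$, and Harnack's inequality gives
\begin{equation}\label{eq:harnack} \tfrac13d_j(0,u)\le d_j(Z,u)\le3d_j(0,u). \end{equation}
Applying \eqref{eq:norm} to $w^1-w^u$, whose entries have modulus $p^{-1}-p^{-u}$, we also get
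\begin{equation}\label{eq:mono} d_j(0,u)\le d_j(0,1)+\varepsilon_j. \end{equation}
Finally, $\log\zeta_J(u)=\sum_{p>y_J}p^{-u}+O(1/y_J)$. For $Z=Z(z,J,\psi,u)$ and $u>1$, we may therefore rewrite \eqref{eq:telescope} as
\begin{equation}\label{eq:defect}
\log\frac{|f(s;Z)|}{\zeta_J(u)}=\log|f(s;z)|-\sum_{j\ge J}d_j(Z,u)+O(\eta_J).
\end{equation}

\emph{Step 2: The defects are summable.} Take $J=0$ and $z=0$. Since $g_0(s;0;\psi)\ne0$, the left-hand side of \eqref{eq:defect} is bounded below along some sequence $u\to1$. By \eqref{eq:harnack}, the sum $\sum_jd_j(0,u)$ is bounded along this sequence. Each term is continuous in $u$, so Fatou's lemma gives $\sum_jd_j(0,1)<\infty$. Using \eqref{eq:harnack} and \eqref{eq:mono}, we conclude that
\begin{equation}\label{eq:tail}
0\le\sum_{j\ge J}d_j(Z,u)\le\Delta_J:=3\sum_{j\ge J}\big(d_j(0,1)+\varepsilon_j\big)
\end{equation}
whenever $2Z$ is in $\cZ$ and $u>1$. Here $\Delta_J$ is finite and tends to $0$ as $J\to\infty$.

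\emph{Step 3: Proof of {\rm(1)}.} Let $Z=Z(z,J,\theta,u)$ and $j\ge J$. The sequence $Z+w^u$ is in $\cZ$. By linearity and \eqref{eq:norm},
\begin{align*}
\Real L_j(Z,Z)&=\Real L_j(Z,Z+w^u)-\Real L_j(Z,w^u)\\
&\le\sum_{p\in I_j}\big(|\theta(p)+\psi(p)|-1\big)p^{-u}+d_j(Z,u).
\end{align*}
Inserting this into \eqref{eq:telescope} and using \eqref{eq:tail}, we find that
\[ \log\frac{|f(s;Z)|}{\zeta_J(u)}\le\log|f(s;z)|-\sum_{p>y_J}\frac{2-|\theta(p)+\psi(p)|}{p^u}+O(1). \]
The terms of the sum are nonnegative. Since $\theta$ and $\psi$ are distinct primitive characters, Dirichlet's theorem shows that the sum tends to infinity as $u\to1$. Thus $g_J(s;z;\theta)=0$ by \eqref{eq:g}. This holds for all $s$ in $U$ and all $z$ near the origin. By the uniqueness theorems for power series and Dirichlet series, all coefficients of $g_J(s;z;\theta)$ vanish.

\emph{Step 4: Proof of {\rm(2)}.} By a diagonal argument, there is a sequence $J\to\infty$ along which $b_J(k,\psi)$ converges to a limit $b_k$ for every $k$. Let $g(s;z)$ be the series \eqref{eq:f} with $b_n$ in place of $a_n$. Fix $s$ in $U$ and a finitely supported $z$ with $2z$ in $\cZ$. By dominated convergence, $g_J(s;z;\psi)\to g(s;z)$ along our sequence. On the other hand, \eqref{eq:g}, \eqref{eq:defect}, and \eqref{eq:tail} show that
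\[ |g_J(s;z;\psi)|=|f(s;z)|\exp\big(O(\Delta_J+\eta_J)\big) \]
for all large $J$. Hence $|g(s;z)|=|f(s;z)|$.

For each finite set of variables $z_p$, the analytic function $g/f$ thus has modulus $1$ on the product of $U$ and a polydisc. It is therefore a constant $\omega$. Setting $z=0$, we see that $\omega$ does not depend on the set of variables. Comparing coefficients, we get $b_k=\omega a_k$ for every $k$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:dich}}
If (i) fails, then \eqref{eq:few} holds for some strip, and the results of the preceding sections apply. We will deduce (ii).

Let $(r,q)=1$, and take $J$ so large that $q$ is in $\cS(y_J)$. By part (1) of Lemma~\ref{lem:main}, only $\theta=\psi$ can contribute to \eqref{eq:ahat}. After a change of variables in the sum over $m$, we obtain
\begin{equation}\label{eq:symmetry}
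\widehat a(r/q)=\begin{cases}\overline\psi(r)\,\widehat a(1/q),&N\mid q,\\ 0,&N\nmid q.\end{cases}
\end{equation}

This symmetry reduces matters to the frequencies $1/q$, at which condition (a) is most effective. Indeed, $a_n=c+E(n)-E(n-1)$. Since $\mathbb M$ is invariant under shifts,
\[ \widehat a(1/q)=\big(1-e(-1/q)\big)\,\mathbb M[E(n)e(-n/q)],\qquad q\ge2. \]
The sequences $e(n/q)$, $q\ge2$, are orthonormal for the positive semidefinite form $\mathbb M[x_n\overline{x'_n}]$. By Bessel's inequality,
\[ \sum_{q\ge2}q^2|\widehat a(1/q)|^2\le4\pi^2\sup_n|E(n)|^2. \]
Setting $\alpha_\ell:=\widehat a(1/(N\ell))$, we therefore have
\begin{equation}\label{eq:bessel} \sum_{\ell=1}^\infty\ell^2|\alpha_\ell|^2<\infty. \end{equation}

We next express $b_J(k,\psi)$ in terms of the $\alpha_\ell$. Let $k$ and $Q$ be in $\cS(y_J)$, with $Q$ divisible by $kN\prod_{p\le y_J}p$. The positive integers $n\equiv k\pmod Q$ are the numbers $km$ with $m\equiv1\pmod{Q/k}$, and all such $m$ are in $\cR(y_J)$. We detect the latter congruence by characters. Using part (1) of Lemma~\ref{lem:main} and the identity $\varphi(Q/k)=V_JQ/k$, we get
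\[ Q\,\mathbb M\big[a_n1_{n\equiv k\,(\mathrm{mod}\,Q)}\big]=\frac Qk\cdot\frac{V_J}{\varphi(Q/k)}\,b_J(k,\psi)=b_J(k,\psi). \]
If we instead detect $n\equiv k\pmod Q$ by additive characters and use \eqref{eq:symmetry}, then we find that
\begin{equation}\label{eq:inversion}
b_J(k,\psi)=\sum_{\ell\mid Q/N}\alpha_\ell\,G_\ell(k),\qquad
G_\ell(k):=\sum_{\substack{r\bmod N\ell\\(r,N\ell)=1}}\overline\psi(r)\,e\Big(\frac{rk}{N\ell}\Big).
\end{equation}
Removing the condition $(r,\ell)=1$ by M\"obius inversion and using that $\psi$ is primitive, we obtain the familiar evaluation
\begin{equation}\label{eq:gauss}
G_\ell(k)=\tau(\overline\psi)\sum_{d\mid(k,\ell)}d\,\mu(\ell/d)\,\overline\psi(\ell/d)\,\psi(k/d),
\end{equation}
where $\tau(\overline\psi)$ is the Gauss sum. In particular, $G_\ell(k)$ is bounded in $\ell$ for fixed $k$.

By \eqref{eq:bessel}, we have $\sum_\ell|\alpha_\ell|<\infty$. In \eqref{eq:inversion}, we may therefore first let $Q$ become divisible by arbitrarily high powers of the primes $p\le y_J$, and then let $J\to\infty$ as in part (2) of Lemma~\ref{lem:main}. The outcome is
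\[ \omega a_k=\sum_{\ell=1}^\infty\alpha_\ell\,G_\ell(k),\qquad k\ge1. \]
By \eqref{eq:gauss}, this means that
\begin{equation}\label{eq:r}
a_k=\sum_{d\mid k}r_d\,\psi(k/d),\qquad
r_d:=\overline\omega\,\tau(\overline\psi)\,d\sum_{h=1}^\infty\mu(h)\overline\psi(h)\alpha_{dh}.
\end{equation}

For $1/2<\sigma\le3/4$, the Cauchy--Schwarz inequality and \eqref{eq:bessel} give
\begin{align*}
\sum_{d=1}^\infty|r_d|d^{-\sigma}
&\ll\sum_{\ell=1}^\infty|\alpha_\ell|\,\ell^{1-\sigma}\prod_{p\mid\ell}(1+p^{-1/4})
\ll\Big(\sum_{\ell=1}^\infty\ell^{-2\sigma}\prod_{p\mid\ell}(1+p^{-1/4})^2\Big)^{1/2}\\
&\le\Big(\zeta(2\sigma)\prod_p(1+3p^{-5/4})\Big)^{1/2}\ll(\sigma-1/2)^{-1/2}.
\end{align*}
This is \eqref{eq:Rbound}. By \eqref{eq:r}, we have $F(s)=L(s,\psi)R(s)$ for $\sigma>1$, and hence for $\sigma>1/2$. Thus (ii) holds.

It remains to check the last assertion of the theorem. In case (ii), the quotient $F(s)/L(s,\psi)$ is meromorphic in $\sigma>0$ and agrees with $R(s)$ in $\sigma>1/2$. If it had a pole at $1/2+i\gamma$, then $|R(\sigma+i\gamma)|\gg(\sigma-1/2)^{-1}$ as $\sigma\to1/2$, which is ruled out by \eqref{eq:Rbound}. So the quotient is analytic at every point of $\sigma\ge1/2$, as claimed. Finally, if $c\ne0$, then $F(s)$ has a pole at $s=1$. The same is then true of $L(s,\psi)$, whence $L(s,\psi)=\zeta(s)$. \qed

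\subsection{Proof of Theorem~\ref{thm:hardy}}
We may assume that $\varepsilon<1/2$. In case (i) of Theorem~\ref{thm:dich}, we take $\sigma_1=1/2+\varepsilon/2$ and $\sigma_2=1/2+\varepsilon$. In case (ii), we use the fact that a fixed Dirichlet $L$-function has $\gg T\log T$ zeros $1/2+i\gamma$ with $0<\gamma\le T$; see \cite{Se} for $\zeta(s)$ and \cite{Bau} for the general case. All of these are zeros of $F(s)$. \qed

\subsection{Proofs of the corollaries}
For every complex number $v$, the function $F(s)-v$ is in $\cB$, since only the coefficient $a_1$ has been changed. Suppose that (i) fails for both $F(s)-v$ and $F(s)-v'$, so that
\[ F(s)-v=L(s,\psi)R(s),\qquad F(s)-v'=L(s,\psi')\widetilde R(s). \]
The Fourier coefficients $\widehat a(r/q)$ are the same for the two functions, and they do not all vanish. By \eqref{eq:symmetry}, there is a $q$ with $\widehat a(1/q)\ne0$. Both conductors divide this $q$, and $\psi(r)=\psi'(r)$ whenever $(r,q)=1$. Hence $\psi=\psi'$. At a zero of $L(s,\psi)$ on the critical line, both $F(s)-v$ and $F(s)-v'$ vanish, and so $v=v'$. This proves Corollary~\ref{cor:values}.

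To prove Corollary~\ref{cor:integers}, suppose that (i) fails. Since $c\ne0$, we have $F(s)=\zeta(s)R(s)$, and so $r_d=\sum_{k\mid d}\mu(d/k)a_k$ is an integer. By \eqref{eq:r} and the Cauchy--Schwarz inequality,
\[ |r_d|^2\le\zeta(2)\sum_{\ell\ge d}\ell^2|\alpha_\ell|^2, \]
which tends to $0$ by \eqref{eq:bessel}. Thus only finitely many $r_d$ are nonzero. If $Q$ is a common multiple of the corresponding indices $d$, then $a_n=\sum_{d\mid(n,Q)}r_d$ for every $n$. \qed

\end{document}
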